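\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{{\bf Proof.}}{$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\epsilon}
\newcommand{\bPhi}{\overline{\Phi}}

\begin{document}

\begin{center}
{\bf\sf\Large The Maximum of Many Dependent $t$-Statistics}\\ \vspace{.1cm}
{\bf\sf\Large Under Weak Moment Assumptions}\\ \vspace{.2cm}
{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
We study the largest of $D$ absolute $t$-statistics computed from $n$ observations on a random vector with dependent, heavy-tailed coordinates. Each coordinate is only required to have a bounded moment of order $q\in(2,3]$. We impose no moment bound on the largest coordinate and no eigenvalue condition. Suppose that each row of the correlation matrix has at most $K$ entries whose absolute value exceeds a fixed $r<1$. We prove a Berry-Esseen bound which shows that the Gaussian approximation is valid whenever $K(\log D)^{q/2}=o(n^{q/2-1})$, and we prove lower bounds which show that this condition cannot be relaxed. In particular, with third moments and correlations bounded away from $\pm1$, the approximation holds for $\log D=o(n^{1/3})$, exactly as it does for independent coordinates. Under the same condition, a sign-flipping bootstrap gives simultaneous confidence intervals with asymptotically exact coverage.
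\end{quote}

\section{Introduction}

A standard way to make inferences about many means is to compute a $t$-statistic $\hat T_j$ for each one and to calibrate the largest. To do so without being conservative we need a guarantee of the form
\begin{equation}\label{eq::goal}
\sup_x\Bigl|P\Bigl(\max_{j\le D}|\hat T_j|\le x\Bigr)-P\Bigl(\max_{j\le D}|Z_j|\le x\Bigr)\Bigr|\to 0,
\end{equation}
where $Z$ is Gaussian with the same correlation matrix as the data.

There are two theories for (\ref{eq::goal}). The first uses moderate deviations for self-normalized sums. It needs only a third moment for each coordinate and allows $\log D=o(n^{1/3})$, but it needs the coordinates to be nearly independent. The second uses the high-dimensional central limit theorem. It allows strong dependence, but it needs light tails or a moment bound on the largest coordinate. If we only know that each coordinate has a third moment, the second theory stops at about $D=\sqrt n$. The question is whether the moment condition and dimension range of the first theory remain valid under strong dependence.

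We show that they do, except when many coordinates are close to being copies of one another, and we determine how many such copies can be tolerated. With $q$ and $K$ as in the abstract, the condition for (\ref{eq::goal}) is
\begin{equation}\label{eq::threshold}
K(\log D)^{q/2}=o(n^{q/2-1}).
\end{equation}

Our argument resembles the simultaneous delta method that \citet{WKR} developed for partial correlation graphs. They expand many nonlinear statistics at once. H\"older's inequality bounds the remainders by an $\ell_1$ norm of derivatives times a sup norm of fluctuations, and Gaussian anti-concentration converts this into a Berry-Esseen bound. With heavy tails the sup norm is too large. We instead expand in one observation at a time. The derivative weights are then independent of the fluctuation, so we pay for the largest marginal moment and not for a moment of the largest coordinate. Two further facts make this work. One observation, however extreme, can raise a squared self-normalized sum by at most one. And anti-concentration can be strengthened to control the \emph{number} of Gaussian coordinates near the maximum.

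{\em Contributions.}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item We give a finite sample bound for (\ref{eq::goal}) that involves only marginal moments and applies to every correlation matrix (Theorem \ref{thm::main}).
\item We show that (\ref{eq::threshold}) is sharp in $n$, $D$ and $K$ jointly, for $K\le\sqrt D$ (Theorem \ref{thm::lower}).
\item We show that a bootstrap with no tuning parameters is valid under (\ref{eq::threshold}) (Theorem \ref{thm::boot}).
\end{enumerate}

{\em Related Work.}
\citet{FHY} asked how many simultaneous $t$-tests can be calibrated by the Normal distribution, and found the range $\log D=o(n^{1/3})$ for independent or weakly dependent tests. The basic tool in this line of work is the moderate deviation theorem of \citet{JSW}. \citet{LS} obtained extreme value limits under weak dependence, and \citet{Das} obtained rates for independent coordinates.

Two papers are closest to ours. \citet{QCS} proved a relative error approximation for the one-sided maximum under third moments. Their result covers all nonnegative thresholds in the moderate deviation range when the correlation matrix is the identity, and only large thresholds when it is general. \citet{CTUK} allow general correlations and obtain the rate $(\log D)^{5/4}n^{-1/8}$ under third moments, but their bound involves a moment of the largest coordinate. For $q=3$ and bounded $K$ our rate is $(\log Dn)^{3/8}n^{-1/8}$ and it involves marginal moments only. To our knowledge, (\ref{eq::goal}) was not known under marginal moments for strongly dependent coordinates in exponentially large dimension, even when all the correlations equal $1/2$.

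For sums that are not studentized, the theory begun by \citet{CCK13} now gives nearly $n^{-1/2}$ rates for arbitrary covariances \citep{CCKK26,LM26}. It cannot give our result, because under $q$ marginal moments the approximation for such sums fails beyond $D\approx n^{q/2-1}$ \citep{KP24}. One can escape this limit by changing the statistic to a trimmed, winsorized or otherwise robust mean \citep{Res,LL,KP25}. We keep the ordinary $t$-statistic.

{\em Outline.}
Section \ref{sec::notation} sets notation and Section \ref{sec::assumptions} discusses the assumptions. The lower bounds are in Section \ref{sec::lower}. Section \ref{sec::upper} contains the Berry-Esseen bound, the bootstrap and an application to graphs. Section \ref{sec::conclusion} lists what remains open.

\section{Notation}\label{sec::notation}

Let $Y_1,\ldots,Y_n\in\R^D$ be independent and identically distributed, with $n\ge3$ and $D\ge2$. Denote the mean by $\mu$, the variances by $\sigma_j^2\in(0,\infty)$ and the correlation matrix by $R$. Let $X_i(j)=(Y_i(j)-\mu_j)/\sigma_j$ and $s_j^2=n^{-1}\sum_i(Y_i(j)-\overline Y(j))^2$. The self-normalized sums and the $t$-statistics are
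\begin{equation}\label{eq::T}
T_j=\frac{\sum_iX_i(j)}{\sqrt{\sum_iX_i(j)^2}},\qquad
\hat T_j=\frac{\sqrt n\,(\overline Y(j)-\mu_j)}{s_j}=\frac{T_j}{\sqrt{1-T_j^2/n}},
\end{equation}
with $0/0=0$ and $c/0=\pm\infty$ for $c\ne0$. Let $Z\sim N(0,R)$.

We write $\|\cdot\|$ for the sup norm, and $x_+$ and $x_-$ for the positive and negative parts of $x$. The standard Normal density and upper tail are $\phi$ and $\bPhi$. We will use the standard bound
\begin{equation}\label{eq::mills}
\phi(x)/\bPhi(x)\le 1+x_+ .
\end{equation}
In Section \ref{sec::upper}, $C$ and $c$ denote positive constants that depend only on the number $r$ in (A2) below.

\section{Assumptions}\label{sec::assumptions}

{\bf The Assumptions.} Fix $q\in(2,3]$ and $r\in[0,1)$.

(A1) $\max_j\E|X_1(j)|^q\le B$.

(A2) For each $j$, at most $K$ indices $k$, including $k=j$, satisfy $|R_{jk}|>r$.

\noindent Note that $B\ge1$. Our bounds are stated in terms of
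$$
L=\log(Dn),\qquad \Delta=\frac{B\,L^{q/2}}{n^{q/2-1}},\qquad \rho_n=(K\Delta)^{1/(q+1)}.
$$
Since $\Delta=BL(L/n)^{q/2-1}$, we have
\begin{equation}\label{eq::Delta}
L\le n\quad\text{and}\quad L^{3/2}/\sqrt n\le\Delta\qquad\text{whenever }\Delta\le1.
\end{equation}

{\bf The Non-Assumptions.} We use none of the following.

(B1) {\em Light tails.} The coordinates are sub-Gaussian or sub-exponential.

(B2) {\em Envelope.} Some moment of $\|X_1\|$ is small. Under (A1), $\E\|X_1\|^q$ can be of order $D$.

(B3) {\em Eigenvalues.} The eigenvalues of $R$ are bounded above or below.

(B4) {\em Weak dependence.} Most of the correlations are close to zero.

(B5) {\em Symmetry.} $X_1$ and $-X_1$ have the same distribution.

{\bf Discussion.} Condition (A2) holds for every $R$ with $K=D$, so it is really the definition of $K$. It holds with $K=1$ if all pairwise correlations lie in $[-r,r]$. This includes factor models and singular matrices, for which $\|Z\|$ need not have an extreme value limit. Apart from (A2), the joint distribution of the coordinates is unrestricted.

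\section{Lower Bounds}\label{sec::lower}

We first show that the $o$ in (\ref{eq::threshold}) cannot be replaced by $O$. For independent coordinates a limit of this kind is familiar \citep{FHY,Das}. The factor $K$ has a different source. A block of $K$ nearly identical coordinates behaves like a single Gaussian coordinate, but it has $K$ chances to contain an outlier.

\begin{theorem}\label{thm::lower}
Let $D=D_n$ be a multiple of $K=K_n$, where $K\le\sqrt D$ and either $K\equiv1$ or $K\to\infty$. Suppose that $K(\log D)^{q/2}\asymp n^{q/2-1}$. Then there are distributions satisfying (A1) and (A2), with $B$ not depending on $n$, and numbers $x=x_n$ such that
$$
\liminf_{n\to\infty}\bigl[P(\|Z\|\le x)-P(\|T\|\le x)\bigr]>0 .
$$
The same is true with $\hat T$ in place of $T$.
\end{theorem}

\begin{proof}
The coordinates will form $m=D/K$ independent, identically distributed blocks of size $K$, so (A2) holds. Note that $m\to\infty$ and $\log m\asymp\log D$. Define $x$ by $2m\bPhi(x)=1$. Then $x^2\asymp\log D$ and, for each fixed $b\in\R$,
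\begin{equation}\label{eq::x}
Kx^q\asymp n^{q/2-1},\qquad \frac{x}{\sqrt n}=O\Bigl(\frac1{Kx^2}\Bigr),\qquad m\bPhi(x-b/x)\to \frac{e^b}2 .
\end{equation}
The second relation follows from the first because $q\le3$.

Let $p_T$ be the probability that $|T_j|>x$ for some $j$ in the first block, and define $p_Z$ similarly. We have $P(\|T\|\le x)=(1-p_T)^m$, $P(\|Z\|\le x)=(1-p_Z)^m$ and $\|\hat T\|\ge\|T\|$. So it suffices to arrange that
$$\limsup mp_Z\le1<\liminf mp_T.$$

Let $g_1,\ldots,g_n$ be independent $N(0,1)$ variables, $G=n^{-1/2}\sum_ig_i$ and $W=n^{-1}\sum_ig_i^2$. For each fixed $i$, Normal and $\chi^2$ tail bounds show that
\begin{equation}\label{eq::typical}
|G|\le2x,\qquad |g_i|\le2x,\qquad W\le1+4x/\sqrt n
\end{equation}
except with probability $O(e^{-x^2})=o(1/m)$. In both constructions below the coordinates have mean zero and variance at least one. Their $q$th moments are bounded by the first relation in (\ref{eq::x}), so (A1) holds.

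{\em The case $K\equiv1$.} Let $Y_i=g_i+(s\sqrt n/x)(n^{-1}-J_i)$, where the $J_i$ are independent Bernoulli$(1/n)$ variables, independent of the $g_i$, and $s$ is a constant. Here $mp_Z=1$. With probability tending to $e^{-1}$, all the $J_i$ vanish. On that event, when (\ref{eq::typical}) holds and $n$ is large,
$$
\frac1{\sqrt n}\sum_iY_i=G+\frac sx,\qquad
\frac1n\sum_iY_i^2=W+\frac{2sG}{xn}+\frac{s^2}{x^2n}\le1+\frac{2C_1}{x^2},
$$
where $C_1$ does not depend on $s$. Then $G>x-(s-C_1)/x$ implies $T>x$. Hence $\liminf mp_T\ge e^{s-C_1-1}/2$, which exceeds 1 for large $s$.

{\em The case $K\to\infty$.} For $j$ in the block let $Y_i(j)=g_i+(\sqrt n/x)J_{ij}$. The $J_{ij}$ are independent of each other and of the $g_i$. They equal $1$ and $-1$ with probability $2/(nK)$ each, and are zero otherwise.

With probability tending to $1-e^{-2}$, some coordinate $j$ has exactly one nonzero $J_{ij}$, and its value is $1$. Condition on the $J$'s and fix such a pair $(i,j)$. When (\ref{eq::typical}) holds,
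$$
\frac1{\sqrt n}\sum_lY_l(j)=G+\frac1x,\qquad
\frac1n\sum_lY_l(j)^2=W+\frac{2g_i}{x\sqrt n}+\frac1{x^2}\le1+\frac{1+o(1)}{x^2}.
$$
So, for large $n$, $G>x-0.4/x$ implies $T_j>x$. The negative tail is symmetric and uses a disjoint range of $G$. Hence $\liminf mp_T\ge(1-e^{-2})e^{0.4}>1$.

The Gaussian block can be written as $Z_j=(G+\sqrt\eta\,G_j)/\sqrt{1+\eta}$, where $\eta=4/(Kx^2)$ and $G,G_1,\ldots,G_K$ are independent $N(0,1)$. Let $G^*=\max_j|G_j|$. By (\ref{eq::mills}), $\bPhi(x-v)\le\bPhi(x)e^{(1+x)v}$ for $v\ge0$. Put $\theta=4/\sqrt K$. For large $n$ we have $(1+x)\sqrt\eta\le\theta\le1$, and Jensen's inequality gives
$$
mp_Z\le2m\,\E\,\bPhi(x-\sqrt\eta\,G^*)\le\E e^{\theta G^*}\le(\E e^{G^*})^\theta\le(2Ke^{1/2})^\theta\to1 .
$$
\end{proof}

Taking $D=K^2$ shows that (\ref{eq::goal}) can fail in polynomial dimension. So studentizing does not by itself remove the effect of heavy tails.

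\section{Increasing Dimension}\label{sec::upper}

\subsection{Preliminary Definitions and Results}

Fix a nondecreasing $C^3$ function $h$ with $h(t)=0$ for $t\le-1$ and $h(t)=(1+t)^2$ for $t\ge0$. Then $|h'(t)|\le C(1+|t|)$, and $h''$ and $h'''$ are bounded. We will measure all statistics on the scale of $h$. Set
$$\gamma=(1-r)^{-2},\qquad\beta=2\gamma.$$

Part (a) of the next lemma is a form of the anti-concentration inequality of \citet{CCK15}. Part (b) extends their monotonicity argument. It says that the number of coordinates within a given distance of the maximum grows at most exponentially in that distance, at a rate that does not depend on $D$.

\begin{lemma}\label{lem::anti}
(a) For every $R$, the variable $h(\|Z\|)$ has a density bounded by $1/2$.

(b) Under (A2), for every measurable $b\ge0$,
$$
\E\sum_{j=1}^Db\bigl(h(|Z_j|)\bigr)\,e^{-\beta\{h(\|Z\|)-h(|Z_j|)\}}\le K\int_\R b(v)\,dv .
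$$
\end{lemma}

\begin{proof}
Let $I$ be a set of indices with $|R_{jk}|<1$ for distinct $j,k\in I$, and let $M_I=\max_{j\in I}|Z_j|$. The variables $W_{jk}=Z_k-R_{jk}Z_j$ are independent of $Z_j$. Define
$$
H(z,x)=\sum_{j\in I}P\bigl(|R_{jk}z+W_{jk}|\le x\ \text{ for all }k\in I\setminus\{j\}\bigr),
$$
which is even in $z$. Ties among the $|Z_j|$ have probability zero, so $M_I$ has density $2\phi(y)H(y,y)$ on $y>0$.

(a) Remove coordinates that are copies of others up to sign, and let $I$ be the rest. If $y\ge x$ then $|R_{jk}x+W_{jk}|\le x$ implies $|R_{jk}y+W_{jk}|\le y$. So $H(y,y)\ge H(x,x)$, and integrating the density over $y\ge x$ gives $2\bPhi(x)H(x,x)\le1$. By (\ref{eq::mills}), the density of $\|Z\|$ at $x$ is at most $1+x=h'(x)/2$.

(b) Join distinct indices $j,k$ when $|R_{jk}|>r$. This graph has degree at most $K-1$, so the indices can be split into at most $K$ classes with no edge inside a class. Since $\|Z\|\ge M_I$, it suffices to prove the bound for one class $I$, with $M_I$ in place of $\|Z\|$ and 1 in place of $K$.

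Let $0\le z\le x$ and $y_0=(x-rz)/(1-r)$. If $y\ge y_0$ and $|R_{jk}z+W_{jk}|\le x$, then
$$|R_{jk}y+W_{jk}|\le x+r(y-z)\le y.$$
As in (a), it follows that $2\bPhi(y_0)H(z,x)\le1$.

Put $\delta=h(x)-h(z)$, so that $x-z\le\delta/2$ and $x^2-z^2\le\delta$. We have $y_0-z=(x-z)/(1-r)$ and $y_0+z\le(x+z)/(1-r)$. Hence $y_0^2-z^2\le\gamma\delta$ and $1+y_0\le(1+z)e^{\gamma\delta/2}$. By (\ref{eq::mills}),
$$
2\phi(z)H(z,x)\le(1+y_0)e^{(y_0^2-z^2)/2}\le\tfrac12h'(z)e^{\gamma\delta}.
$$
Write $h_j=h(|Z_j|)$ and $v_0=h(x)$. Conditioning the $j$th term on $Z_j$ and substituting $v=h(z)$,
\begin{align*}
\E\Bigl[\sum_{j\in I}b(h_j)e^{-\beta(v_0-h_j)};\ h(M_I)\le v_0\Bigr]
&=\int_0^xb(h(z))e^{-\beta\{v_0-h(z)\}}\,2\phi(z)H(z,x)\,dz\\
&\le\frac12\int_1^{v_0}b(v)e^{-\gamma(v_0-v)}dv .
\end{align*}
Multiply by $\beta$ and integrate over $v_0\ge1$. The left side becomes $\E\sum_{j\in I}b(h_j)e^{-\beta\{h(M_I)-h_j\}}$. The right side is at most $\beta(2\gamma)^{-1}\int b=\int b$.
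\end{proof}

The next two lemmas concern a single self-normalized sum. The first uses the method of mixtures \citep{PKL}.

\begin{lemma}\label{lem::tail}
Suppose that $\Delta\le1/56$. Let $\xi_1,\ldots,\xi_{n-1}$ be independent with mean zero, variance $1/n$ and $\E|\xi_i|^q\le2Bn^{-q/2}$. Let $S=\sum_i\xi_i$ and $V=(\sum_i\xi_i^2)^{1/2}$. With probability at least $1-3e^{-3L}$,
\begin{equation}\label{eq::good}
V\ge1/2\quad\text{and}\quad|S|\le10\sqrt L\,V .
\end{equation}
\end{lemma}

\begin{proof}
The variables $\min\{\xi_i^2,(48L)^{-1}\}$ have mean at least
$$n^{-1}-(48L)^{q/2-1}\E|\xi_i|^q\ge(1-14\Delta)/n.$$
So their sum has mean at least $1/2$, and Chernoff's bound gives $P(V^2<1/4)\le e^{-3L}$.

Next, $e^{z-z^2/2}\le1+z+z^2/2$ for all real $z$. Hence $\E\exp\{\lambda S-\lambda^2(V^2+1)/2\}\le1$ for all $\lambda$. Averaging over $\lambda\sim N(0,1)$,
$$
\E\Bigl[(V^2+2)^{-1/2}\exp\Bigl\{\frac{S^2}{2(V^2+2)}\Bigr\}\Bigr]\le1 .
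$$
By Markov's inequality, each of the bounds $S^2\le(V^2+2)\{6L+\log(V^2+2)\}$ and $V^2\le e^{3L}$ fails with probability at most $e^{-3L}$. Together with $V^2\ge1/4$ they give $S^2\le90LV^2$.
\end{proof}

\begin{lemma}\label{lem::one}
Suppose that the numbers $S,V$ satisfy (\ref{eq::good}). For $y\in\R$ let
$$
u(t)=h\biggl(\frac{S+t/\sqrt L}{\sqrt{V^2+t^2/L}}\biggr)-y .
$$
Then
\begin{equation}\label{eq::P}
u(t)\le u(0)+4\ \text{ for all }t\in\R,\qquad |u^{(k)}(t)|\le C\ \text{ for }|t|\le1,\ k=1,2,3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta(\xi)=(S+\xi)/\sqrt{V^2+\xi^2}$ and $z=(S/V)_+$. By the Cauchy-Schwarz inequality, $\Theta(\xi)\le\sqrt{z^2+1}$ for every $\xi$. Since $h(\sqrt{z^2+1})\le h(z)+3\le h(S/V)+4$, the first claim follows.

Now let $|\xi|\le L^{-1/2}$. The first three derivatives of $(V^2+\xi^2)^{-1/2}$ are bounded by $|\xi|V^{-3}$, $CV^{-3}$ and $CV^{-4}$. With (\ref{eq::good}), this gives $|\Theta'|\le C$ and $|\Theta|+|\Theta''|+|\Theta'''|\le C\sqrt L$. By the chain rule, the $k$th derivative of $h\circ\Theta$ is at most $CL^{k/2}$ in absolute value. Substitute $\xi=t/\sqrt L$.
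\end{proof}

\subsection{The Delta Method for One Observation}

We now construct smooth substitutes for the indicator that a maximum exceeds a threshold. The usual soft maximum \citep{Chat,CCK13} gives exponentially small weight to coordinates below the threshold, on the scale of the smoothing. An outlier can lift such a coordinate over the threshold, so we need weights that decay more slowly.

Fix a nondecreasing $C^3$ function $\chi$ that equals 0 on $(-\infty,0]$ and 1 on $[1,\infty)$. For $\ve\in(0,1]$ define
$$
a(u)=e^{\beta u}\chi(u/\ve)^3,\qquad
w(u)=\frac{e^{\beta u}}{\sqrt{1+(u_-/\ve)^4}},\qquad
\nu(u)=a(u)+\frac{w(u)}K .
$$
The function $w$ is nondecreasing, $a\le w$, and $w/K\le\nu\le2w$. The denominator of $w$ is within constant factors of $(1+u_-/\ve)^2$, so
\begin{equation}\label{eq::growth}
w(u+s)\le Ce^{\beta s}(1+s/\ve)^2w(u)\qquad\text{for }s\ge0 .
\end{equation}
Moreover,
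\begin{equation}\label{eq::deriv}
|a^{(k)}|+|\nu^{(k)}|\le C\ve^{-k}\nu^{1-k/3}w^{k/3},\qquad k=1,2,3 .
\end{equation}
To see this, write $a=\psi^3$ with $\psi(u)=e^{\beta u/3}\chi(u/\ve)$, and note that $|\psi^{(k)}|\le C\ve^{-k}w^{1/3}$ for $0\le k\le3$. This handles $a$. The term $w/K$ is handled by $|w^{(k)}|\le C\ve^{-k}w$.

For $u\in\R^{2D}$ let
$$
A(u)=\sum_ja(u_j),\qquad N(u)=1+\sum_j\nu(u_j).
$$
Fix $C^3$ functions $m_0,m_1:[0,1]\to[0,1]$ such that $m_0=0$ on $[0,1/2]$, $m_0=1$ on $[4/5,1]$, $m_1(0)=0$ and $m_1=1$ on $[1/5,1]$. Our test functions are
$$
f_0=m_0(1/N),\qquad f_1=m_1(A/N).
$$
If $\max_ju_j\ge\ve$ then $N\ge2$, and if $\max_ju_j\le0$ then $A=0$. Hence
\begin{equation}\label{eq::sandwich}
f_0(u)\le I\Bigl(\max_ju_j<\ve\Bigr),\qquad f_1(u)\le I\Bigl(\max_ju_j>0\Bigr).
\end{equation}
Also, $\sum_jw(u_j)\le KN(u)$. So (\ref{eq::deriv}) shows that, for $f\in\{f_0,f_1\}$ and all $u$,
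\begin{equation}\label{eq::grad}
\sum_j|\partial_jf(u)|\le CK/\ve .
\end{equation}

The following expansion is the main step. It involves the random vector only through its marginal moments.

\begin{lemma}\label{lem::step}
Let $u_1,\ldots,u_{2D}$ be $C^3$ functions satisfying (\ref{eq::P}). Let $f\in\{f_0,f_1\}$ and
$$F(t)=f\bigl(u_1(t_1),\ldots,u_{2D}(t_{2D})\bigr),$$
and let $Q$ be the second order Taylor polynomial of $F$ at $0$. If $\tau\in\R^{2D}$ is a random vector with $\max_j\E|\tau_j|^q\le\delta$, then
$$
|\E F(\tau)-\E Q(\tau)|\le CK\ve^{-q}\delta .
$$
\end{lemma}

\begin{proof}
Write $a_j=a\circ u_j$ and $\nu_j=\nu\circ u_j$, and regard $A$ and $N$ as functions of $t$. Then $F=m(U/N)$, where $U$ is $1$ or $A$, and $0\le U\le N$. Define the nonrandom weights
$$
w_j=w(u_j(0)),\qquad N_*=1+\frac1K\sum_jw_j,\qquad \pi_j=\frac{w_j}{N_*}.
$$
Note that $\sum_j\pi_j\le K$.

Suppose that $\|t\|\le\ve$. Then $|u_j(t_j)-u_j(0)|\le C\ve$, so by (\ref{eq::growth}) we have $cw_j\le w(u_j(t_j))\le Cw_j$. Using (\ref{eq::deriv}), the chain rule and $\nu\le2w$, we get
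\begin{equation}\label{eq::cube}
N(t)\ge cN_*,\qquad
|a_j^{(k)}(t_j)|+|\nu_j^{(k)}(t_j)|\le C\ve^{-k}\nu_j(t_j)^{1-k/3}w_j^{k/3},\quad k=1,2,3.
\end{equation}
Let $\bar\tau_j=\tau_jI(|\tau_j|\le\ve)$. We bound the three terms in
$$
F(\tau)-Q(\tau)=[F(\bar\tau)-Q(\bar\tau)]+[F(\tau)-F(\bar\tau)]+[Q(\bar\tau)-Q(\tau)].
$$

{\em The first term.} Fix $t$ with $\|t\|\le\ve$ and let $\Lambda=\sum_j\pi_j|t_j/\ve|^3$. For $\theta\in[0,1]$ and $k=1,2,3$, H\"older's inequality and (\ref{eq::cube}) give
$$
\Bigl|\frac{d^k}{d\theta^k}U(\theta t)\Bigr|+\Bigl|\frac{d^k}{d\theta^k}N(\theta t)\Bigr|
\le CN(\theta t)^{1-k/3}(N_*\Lambda)^{k/3}\le CN(\theta t)\Lambda^{k/3}.
$$
By the quotient rule, the $k$th derivative of $U/N$ along this segment is at most $C\Lambda^{k/3}$ in absolute value. So the third derivative of $F(\theta t)$ is at most $C\Lambda$ in absolute value. Since $q\le3$,
$$
\E|F(\bar\tau)-Q(\bar\tau)|\le C\sum_j\pi_j\E|\bar\tau_j/\ve|^3\le CK\ve^{-q}\delta .
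$$

{\em The second term.} If $0\le U'\le N'$ then
$$\Bigl|\frac{U'}{N'}-\frac UN\Bigr|\le\frac{|U'-U|+|N'-N|}{N}.$$
Apply this with $(U,N)$ evaluated at $\bar\tau$ and $(U',N')$ evaluated at $\tau$. Only the coordinates with $|\tau_j|>\ve$ change, and $N(\bar\tau)\ge cN_*$. So
$$
|F(\tau)-F(\bar\tau)|\le\frac C{N_*}\sum_{j:\,|\tau_j|>\ve}\bigl\{w(u_j(\tau_j))+w_j\bigr\}.
$$
By (\ref{eq::P}), $u_j(\tau_j)-u_j(0)\le\min\{4,C|\tau_j|\}$. Therefore (\ref{eq::growth}) and the monotonicity of $w$ give $w(u_j(\tau_j))\le Cw_j(\tau_j/\ve)^2$ when $|\tau_j|>\ve$. Since $q\ge2$,
$$
\E|F(\tau)-F(\bar\tau)|\le C\sum_j\pi_j\E|\tau_j/\ve|^q\le CK\ve^{-q}\delta .
$$

{\em The third term.} Let $\lambda_j=\nu_j(0)^{2/3}w_j^{1/3}/N(0)$. By H\"older's inequality, $\sum_j\lambda_j\le K^{1/3}$. By (\ref{eq::cube}),
$$
|\partial_jF(0)|\le C\ve^{-1}\lambda_j,\qquad
|\partial_{jk}F(0)|\le C\ve^{-2}\{\lambda_j\lambda_k+\pi_jI(j=k)\}.
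$$
Thus $\sum_j|\partial_jF(0)|\le CK\ve^{-1}$ and $\sum_{j,k}|\partial_{jk}F(0)|\le CK\ve^{-2}$. We also have $\E|\tau_j-\bar\tau_j|\le\ve^{1-q}\delta$ and
$$
\E|\tau_j\tau_k-\bar\tau_j\bar\tau_k|\le\E\tau_j^2I(|\tau_j|>\ve)+\E\tau_k^2I(|\tau_k|>\ve)\le2\ve^{2-q}\delta .
$$
Hence $\E|Q(\bar\tau)-Q(\tau)|\le CK\ve^{-q}\delta$.
\end{proof}

\subsection{The Berry-Esseen Bound}

\begin{theorem}\label{thm::main}
Under (A1) and (A2),
$$
\sup_x\bigl|P(\|T\|\le x)-P(\|Z\|\le x)\bigr|\le C\rho_n
=C\biggl(\frac{KB\{\log(Dn)\}^{q/2}}{n^{q/2-1}}\biggr)^{1/(q+1)},
$$
where $C$ depends only on $r$. The same bound holds with $\hat T$ in place of $T$.
\end{theorem}

\begin{proof}
We may assume that $K\Delta$ is below a small absolute constant, since otherwise the bound is trivial. Take $\ve=\rho_n$, so that $K\Delta\ve^{-q}=\ve$ and $n^{-1/2}\le\Delta\le\ve\le1$. Fix $y\in\R$. For $z\in\R^D$, let $u[z]\in\R^{2D}$ have entries $h(z_j)-y$ and $h(-z_j)-y$. Its largest entry is $h(\|z\|)-y$. Let $f\in\{f_0,f_1\}$.

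{\em Step 1: Replacing the observations.} Let $G_1,\ldots,G_n$ be independent $N(0,R)$ vectors, independent of the data, and let $T^G$ be their vector of self-normalized sums. Following Lindeberg, replace $X_i$ by $G_i$ for one $i$ at a time.

At step $i$, condition on the other $n-1$ vectors and divide them by $\sqrt n$. Let $S_j$ be the sum and $V_j^2$ the sum of squares of their $j$th coordinates. Since $\E|G_i(j)|^q\le2\le2B$, Lemma \ref{lem::tail} applies. So (\ref{eq::good}) holds for all $j$, except with probability $3De^{-3L}\le3n^{-3}$.

When it holds, apply Lemma \ref{lem::one} to the $2D$ pairs $(\pm S_j,V_j)$ to get functions $u_1,\ldots,u_{2D}$. The values of the test function before and after the replacement are $F(\tau)$ and $F(\tau')$, where $F$ is as in Lemma \ref{lem::step} and
$$
\tau=\sqrt{L/n}\,(X_i,-X_i),\qquad \tau'=\sqrt{L/n}\,(G_i,-G_i).
$$
These vectors are independent of $F$ and have the same mean and covariance, so $\E Q(\tau)=\E Q(\tau')$. Their $q$th marginal moments are at most $2B(L/n)^{q/2}=2\Delta/n$. Applying Lemma \ref{lem::step} twice and summing over $i$,
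$$
|\E f(u[T])-\E f(u[T^G])|\le CK\ve^{-q}\Delta+3n^{-2}\le C\ve .
$$

{\em Step 2: Removing the normalization.} Take $Z=n^{-1/2}\sum_iG_i$. Then $T^G_j=Z_j/\sqrt{W_j}$, where $nW_j\sim\chi^2_n$. Except with probability $C/n$, we have $\|Z\|\le2\sqrt L$ and $\max_j|W_j-1|\le C\sqrt{L/n}\le1/2$. On this event $\|T^G-Z\|\le CL/\sqrt n$, and so $\|u[T^G]-u[Z]\|\le CL^{3/2}/\sqrt n\le C\Delta$ by (\ref{eq::Delta}). By (\ref{eq::grad}) and Step 1,
\begin{equation}\label{eq::compare}
|\E f(u[T])-\E f(u[Z])|\le C\ve+CK\Delta/\ve+C/n\le C\ve .
\end{equation}

{\em Step 3: Removing the smoothing.} Let $v_j=h(|Z_j|)-y$ and $v^*=\max_jv_j$, and define
$$
\Gamma=\frac1K\sum_{j=1}^Dw(v_j)I(v_j<\ve),\qquad {\cal G}=\{\Gamma\le e^{\beta v^*}/8\}.
$$
Apply Lemma \ref{lem::anti}(b) with
$$b(v)=\{1+((v-y)_-/\ve)^4\}^{-1/2}I(v-y<\ve),$$
whose integral is at most $3\ve$. This gives $\E\,\Gamma e^{-\beta v^*}\le3\ve$, and hence $P({\cal G}^c)\le24\ve$.

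Evaluate $A$ and $N$ at $u[Z]$. Since $w$ is nondecreasing and $w=a$ on $[\ve,\infty)$,
$$
N\le1+A+\frac2K\sum_{j=1}^Dw(v_j)\le1+3A+2\Gamma .
$$
Suppose that ${\cal G}$ occurs. If $v^*\le0$, then $A=0$ and $N\le5/4$, so $f_0=1$. If $v^*\ge\ve$, then $A\ge e^{\beta v^*}\ge1$ and $N\le5A$, so $f_1=1$. Combining this with (\ref{eq::sandwich}) and (\ref{eq::compare}),
\begin{align*}
P\bigl(h(\|T\|)<y+\ve\bigr)&\ge\E f_0(u[T])\ge P\bigl(h(\|Z\|)\le y\bigr)-C\ve,\\
P\bigl(h(\|T\|)>y\bigr)&\ge\E f_1(u[T])\ge P\bigl(h(\|Z\|)\ge y+\ve\bigr)-C\ve .
\end{align*}
These inequalities hold for every $y$. By Lemma \ref{lem::anti}(a), shifting $y$ by $\ve$ changes each Gaussian probability by at most $\ve/2$. The bound for $T$ follows.

{\em Step 4: The $t$-statistics.} By what we have proved, $\|T\|\le2\sqrt L$ except with probability $C\rho_n$. On this event, (\ref{eq::T}) and (\ref{eq::Delta}) give $|h(\|\hat T\|)-h(\|T\|)|\le CL^2/n\le C\Delta$. Another use of Lemma \ref{lem::anti}(a) completes the proof.
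\end{proof}

\begin{corollary}
Fix $q$, $r$ and $B$. If (\ref{eq::threshold}) holds, then (\ref{eq::goal}) holds uniformly over all distributions satisfying (A1) and (A2).
\end{corollary}

\begin{proof}
We need only check that $K(\log n)^{q/2}=o(n^{q/2-1})$. If $D\ge n^{(q-2)/4}$, this follows from (\ref{eq::threshold}). Otherwise we may take $K\le D<n^{(q-2)/4}$.
\end{proof}

\subsection{The Bootstrap}

In practice $R$ is unknown, and with heavy tails the sample correlations need not be uniformly accurate. We avoid estimating $R$. Let $e_1,\ldots,e_n$ be independent fair signs, independent of the data, and let
$$
T_j^*=\frac{\sum_ie_i(Y_i(j)-\overline Y(j))}{\sqrt n\,s_j},\qquad
\hat F(x)=P\bigl(\|T^*\|\le x\bigm|Y_1,\ldots,Y_n\bigr).
$$
For $\alpha\in(0,1)$ let $\hat z_\alpha=\inf\{x:\hat F(x)\ge1-\alpha\}$. The confidence rectangle is
$$
{\cal R}=\prod_{j=1}^D\Bigl[\overline Y(j)-\frac{\hat z_\alpha s_j}{\sqrt n},\ \overline Y(j)+\frac{\hat z_\alpha s_j}{\sqrt n}\Bigr].
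$$

\begin{theorem}\label{thm::boot}
Under (A1) and (A2), $\ |P(\mu\in{\cal R})-(1-\alpha)|\le C\rho_n^{1/3}$.
\end{theorem}

\begin{proof}
We use two independent sets of signs, as in \citet{Hoef}. Again we may assume that $K\Delta$ is small. Let $F_Z(x)=P(\|Z\|\le x)$, and let $T^\circ$ be the vector of self-normalized sums of the $e_iX_i$. With $\bar e=n^{-1}\sum_ie_i$, we have
$$
T_j^*=\frac{T_j^\circ-\bar e\,T_j}{\sqrt{1-T_j^2/n}} .
$$
The vector $e_1X_1$ has mean zero and correlation matrix $R$, and it satisfies (A1). By Theorem \ref{thm::main} and Hoeffding's inequality, except with probability $C\rho_n$ we have $\max\{\|T\|,\|T^\circ\|\}\le2\sqrt L$ and $|\bar e|\le2\sqrt{L/n}$. In that case
\begin{equation}\label{eq::close}
|h(\|T^*\|)-h(\|T^\circ\|)|\le CL^{3/2}/\sqrt n\le C\Delta .
\end{equation}
So Theorem \ref{thm::main} and Lemma \ref{lem::anti}(a) give $|\E\hat F(x)-F_Z(x)|\le C\rho_n$.

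Let $e_i'$ be a second set of signs. The vector $(e_1X_1,e_1'X_1)\in\R^{2D}$ has a block diagonal correlation matrix with both blocks equal to $R$. It therefore satisfies (A1) and (A2) with the same $B$ and $K$. The probability that both bootstrap maxima are at most $x$ is $\E\hat F(x)^2$. Applying Theorem \ref{thm::main} in dimension $2D$, and (\ref{eq::close}) to both copies, gives $|\E\hat F(x)^2-F_Z(x)^2|\le C\rho_n$. Hence, for every $x$,
$$
\E\{\hat F(x)-F_Z(x)\}^2\le C\rho_n .
$$

Let $\eta=\rho_n^{1/3}$, and define $x_1$ and $x_2$ by $F_Z(x_1)=1-\alpha-\eta$ and $F_Z(x_2)=1-\alpha+\eta$. If either value is outside $(0,1)$, the corresponding half of the theorem is trivial. By Chebyshev's inequality, each of the events $\hat z_\alpha<x_1$ and $\hat z_\alpha>x_2$ has probability at most $C\rho_n/\eta^2=C\eta$. Since $\mu\in{\cal R}$ exactly when $\|\hat T\|\le\hat z_\alpha$,
$$
P(\|\hat T\|\le x_1)-C\eta\le P(\mu\in{\cal R})\le P(\|\hat T\|\le x_2)+C\eta .
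$$
Now apply Theorem \ref{thm::main} to $\hat T$.
\end{proof}

\subsection{Correlation Graphs}

Let $U_1,\ldots,U_n\in\R^p$ be a random sample with mean zero. An unknown mean can be removed by differencing disjoint pairs of observations. The correlation graph $G$ joins $j$ and $k$ when $\E U_1(j)U_1(k)\neq0$.

Apply Theorem \ref{thm::boot} to $Y_i=(U_i(j)U_i(k))_{j<k}$, and let $\hat G$ join the pairs whose interval excludes zero. Then
$$P(\hat G\subset G)\ge1-\alpha-C\rho_n^{1/3}.$$
Condition (A1) holds with $q=3$ if the $U_1(j)$ have bounded sixth moments and the products have variances bounded away from zero. The error then tends to zero when $K^2(\log p)^3=o(n)$, where $K$ refers to the correlation matrix of the products. The corresponding guarantee in \citet{WKR} assumes that the products are sub-Gaussian.

\section{Conclusion}\label{sec::conclusion}

Under marginal moment assumptions, strong dependence does not reduce the number of $t$-statistics that can be calibrated simultaneously. What matters is the number of near copies of a coordinate, and condition (\ref{eq::threshold}) gives the tradeoff between that number, the dimension and the sample size.

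Some questions remain. Our lower bounds show that the range of validity is sharp, but we do not claim that the exponents in Theorems \ref{thm::main} and \ref{thm::boot} are optimal. It would be interesting to know whether the error in Theorem \ref{thm::main} is of order $K\Delta$. We have treated only two-sided maxima. Finally, when $q>3$ one expects a larger $K$ to be allowed, and our argument does not show this.

\end{document}
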